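\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Aff}{\operatorname{Aff}}

\title{Self-induced systems up to orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the orbit equivalence classes of minimal Cantor systems that
contain a self-induced system. A class does so if and only if its
Giordano--Putnam--Skau invariant has an expanding automorphism acting chain
transitively on the simplex of invariant measures. When there are finitely
many ergodic measures, this means that the invariant is preserved by a
non-trivial homothety. In particular, every metrizable Choquet simplex is
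the set of invariant measures of a self-induced system. Strong orbit
equivalence is more rigid: a self-induced system whose dimension group has
finite rank is uniquely ergodic.
\end{abstract}

\maketitle

\section{Introduction}

Induction and orbit equivalence are two classical ways to compare the orbit
structures of dynamical systems. For minimal Cantor systems, both can be read
on Bratteli diagrams \cite{HPS}. Giordano, Putnam and Skau \cite{GPS} proved
that the orbit equivalence class of such a system is determined by an ordered
group with unit: the group $G$ of integrals of integer valued continuous
functions, seen as affine functions on the simplex $\Delta$ of invariant
measures.

\medskip

A minimal Cantor system is self-induced when it is conjugate to its first
return map on a proper clopen set. Durand, Ormes and Petite \cite{DOP} set out
to characterize these systems. They proved that the expansive ones are the
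substitution subshifts. The dimension groups of these are known to be the
stationary ones \cite{Forrest,DHS}; see also \cite{BK} for their orbit
equivalence classes. They also showed that a general self-induced system is
generated by a substitution on a compact alphabet, and gave an example with
several ergodic measures.

In that general description the alphabet is the phase space itself, and one
cannot read from it which invariants occur. Substitutions on compact alphabets
have since been studied by Ma\~nibo, Rust and Walton \cite{MRW} and by Walton
\cite{Walton}, who give criteria for unique ergodicity. To our knowledge,
neither the possible groups $G$ nor the possible simplices $\Delta$ had been
determined.

\medskip

There is an evident necessary condition. A conjugacy with a proper induced
system gives an order automorphism $\beta$ of $G$ that enlarges the unit (see
\cite{Nawata,SY} for the study of such automorphisms). We show that there is
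exactly one further condition, of a dynamical nature. \emph{A minimal Cantor
system is orbit equivalent to a self-induced system if and only if $\beta$ can
be chosen so that its projective action on $\Delta$ is chain transitive}
(Theorem \ref{main}). No assumption is made on the system, on $G$ or on
$\Delta$.

Section \ref{sec:prelim} contains preliminaries, and the necessity of the
condition is proved in Section \ref{sec:nec}. The converse takes Sections
\ref{sec:blocks} and \ref{sec:main}. As in the theorem of Effros, Handelman and
Shen \cite{EHS}, we approximate $G$ by finite data using the Riesz property.
The difficulty is that the resulting diagram must be stationary, so one cannot
improve it by adding new levels. We instead refine all its levels at once, by
assembling finite weighted trees into larger ones.

Section \ref{sec:cons} gives consequences. With finitely many ergodic measures,
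the criterion becomes $\lambda G=G$ for some real $\lambda>1$ (Corollary
\ref{cor:finite}). Every metrizable Choquet simplex occurs (Corollary
\ref{cor:simplex}), as it does for Toeplitz subshifts \cite{Dow}.

In the last section we show that a self-induced system with a dimension group
of finite rank is uniquely ergodic (Theorem \ref{rank}). It follows that our
criterion does not extend to strong orbit equivalence, for which we do not have
a complete answer.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamical systems and orbit equivalence}

Let $(X,T)$ be a minimal Cantor system. For a non-empty clopen set $U$, we write
$r_U$ for the return time to $U$ and $T_U$ for the induced map. A
\emph{self-induction} is a homeomorphism $\varphi$ from $X$ onto a clopen set
$U\neq X$ such that $\varphi T=T_U\varphi$. The system is \emph{self-induced}
if it has one. Two systems are \emph{orbit equivalent} if some homeomorphism
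sends the orbits of the first onto those of the second.

For a metrizable Choquet simplex $\Delta$, let $\Aff(\Delta)$ be the Banach space
of continuous affine real functions on $\Delta$. We write $g\gg h$ when $g>h$ at
every point. We call $(\Delta,G)$ an \emph{admissible pair} if $G$ is a countable
dense subgroup of $\Aff(\Delta)$ containing $1$. With the cone
$G^+=\{g\in G:g\gg0\}\cup\{0\}$, it is a simple dimension group whose states are
the points of $\Delta$ \cite[Chapter 4]{Effros}. In particular it has the
\emph{Riesz property}: if $\sum_i g_i=\sum_j h_j$ with all terms in $G^+$, then
there are $k_{ij}\in G^+$ with $\sum_jk_{ij}=g_i$ and $\sum_ik_{ij}=h_j$.

Let $\Delta(X,T)$ be the set of invariant probability measures. Put
$\hat f(\mu)=\int f\,d\mu$ and $G(X,T)=\{\hat f:f\in C(X,\Z)\}$. This is the
quotient by its infinitesimals of the dimension group
$K^0(X,T)=C(X,\Z)/\{h\circ T-h\}$.

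\begin{theorem}[\cite{HPS}, {\cite[Theorem 2.2]{GPS}}]\label{gps}
The pair $(\Delta(X,T),G(X,T))$ is admissible, and every admissible pair arises in
this way. Two minimal Cantor systems are orbit equivalent if and only if their
groups $G$ are isomorphic as ordered groups with unit.
\end{theorem}

\subsection{Observations about expanding automorphisms}

Let $(\Delta,G)$ be admissible and let $\beta$ be an automorphism of $(G,G^+)$.
Both $\beta$ and $\alpha=\beta^{-1}$ extend to positive operators on
$\Aff(\Delta)$. We identify $\Delta$ with the set of positive functionals $\tau$
such that $\tau(1)=1$. We write $\tau\beta$ for $\tau\circ\beta$, and
$[\tau]=\tau/\tau(1)$ for a non-zero positive functional. Then
\[
b:\Delta\to\Delta,\qquad b(\tau)=[\tau\beta],
\]
is a homeomorphism. Weak$^*$ compact convex sets will always be metrized by a norm
dominated by the dual norm. An \emph{$\epsilon$-chain} of length $n\ge1$ is a
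sequence $\tau_0,\dots,\tau_n$ with $d(b\tau_i,\tau_{i+1})\le\epsilon$. We write
$\tau\rightsquigarrow\tau'$ if for each $\epsilon>0$ some $\epsilon$-chain goes
from $\tau$ to $\tau'$. This transitive relation does not depend on the metric. To
check it, it is enough to find $\epsilon$-chains whose ends are within $\epsilon$
of $\tau$ and $\tau'$.

\begin{definition}
The automorphism $\beta$ is \emph{expanding} if $\beta1\gg1$. It is \emph{chain
transitive} if $\tau\rightsquigarrow\tau'$ for all $\tau,\tau'\in\Delta$.
\end{definition}

\begin{lemma}\label{slow}
There are $\tau_*\in\Delta$ and $\lambda>0$ such that $\tau_*\beta=\lambda\tau_*$
and, for each $0<\lambda'<\lambda$, there is $c>0$ with
\begin{equation}\label{eq:slow}
\tau(\beta^n1)\ge c\,\lambda'^{\,n}\qquad(\tau\in\Delta,\ n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
On an ordered Banach space whose cone is normal and has non-empty interior, the
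spectral radius of a positive operator is an eigenvalue of its adjoint, with a
positive eigenvector (Krein--Rutman, see \cite[Appendix, \S2]{Schaefer}). Apply this
to $\alpha$ and call $1/\lambda$ its spectral radius. Since
$\alpha^n1\le\|\alpha^n\|$, we have $\beta^n1\ge\|\alpha^n\|^{-1}$, which gives
\eqref{eq:slow}.
\end{proof}

We call such a $\tau_*$ a \emph{slow state}. The next lemma lets a chain move from
one orbit to another that does not grow much more slowly. This link between chains
and growth rates is familiar for linear flows \cite{Selgrade}.

\begin{lemma}\label{interp}
Let $V$ be a positive operator on $\Aff(\Delta)$ or on $C(X,\R)$ with $V1\gg0$, let
$\rho,\rho'$ be positive functionals of norm one, and let $\delta>0$. Put
$\xi_n=(\rho+\delta(1+\delta)^n\rho')V^n$. Then $\|[\xi_0]-\rho\|\le2\delta$ and
$\|[\xi_{n+1}]-[\xi_nV]\|\le2\delta$. If
$\rho(V^N1)\le\delta^2(1+\delta)^N\rho'(V^N1)$, then also
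$\|[\xi_N]-[\rho'V^N]\|\le2\delta$.
\end{lemma}

\begin{proof}
If $\xi,\zeta$ are positive and $\zeta(1)\le\delta\xi(1)$, then
$\|[\xi+\zeta]-[\xi]\|\le2\delta$. Each of the three claims is of this form.
\end{proof}

\begin{lemma}\label{chain}
Let $\tau_*$ be a slow state. Then $\beta$ is chain transitive if and only if
$\tau\rightsquigarrow\tau_*$ for all $\tau$. In this case every $\beta^m$, $m\geq1$,
is chain transitive.
\end{lemma}

\begin{proof}
Let $\tau'\in\Delta$. Apply Lemma \ref{interp} to $V=\beta$, $\rho=\tau_*$ and
$\rho'=b^{-N}\tau'$. By \eqref{eq:slow}, its last hypothesis holds for large $N$.
Hence $\tau_*\rightsquigarrow\tau'$ always, which proves the first claim. A chain
through the fixed point $\tau_*$ can be lengthened until $m$ divides its length.
Keeping every $m$-th term and using the uniform continuity of $b$ proves the second.
\end{proof}

\begin{lemma}\label{findim}
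If $\Delta$ has finite dimension, then $\beta$ is chain transitive if and only if
some positive power of $\beta$ is a scalar.
\end{lemma}

\begin{proof}
If $\beta^m$ is a scalar, then $b^m$ is the identity of a connected space, so $\beta$
is chain transitive. Conversely, $b$ permutes the vertices of $\Delta$, so by Lemma
\ref{chain} we may assume that they are eigenvectors. Suppose their eigenvalues are
not all equal, and let $t(\tau)$ be the mass that $\tau$ gives to the vertices with
the largest one. For some $\theta>1$ we have $t\circ b\ge\theta t/(\theta t+1-t)$. So
$b$ maps $\{t\ge1/2\}$ into its interior, and fine chains cannot leave this set.
\end{proof}

The last lemma allows us to solve linear equations one state at a time. Call
\emph{homogeneous} a positively homogeneous Borel function $z$ on the cone
$\R_+\Delta$ that is bounded on $\Delta$, and put $(\alpha z)(\tau)=z(\tau\alpha)$.
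This extends the action of $\alpha$ on $\Aff(\Delta)$.

\begin{lemma}\label{affine}
Let $y_i\in\Aff(\Delta)$ and let $c_{ij}$ be polynomials, where $i,j$ range over finite
sets. Suppose there are homogeneous functions $z_j\ge0$ with
$|y_i-\sum_jc_{ij}(\alpha)z_j|\le\epsilon$ on $\Delta$ for all $i$, where $\epsilon>0$.
Then there are $z_j'\in G^+$ satisfying these inequalities with $2\epsilon$.
\end{lemma}

\begin{proof}
By the theorem of Choquet, a positive functional $\omega$ is represented by a unique
measure on the extreme points of $\Delta$ \cite{Alfsen}. Let $\omega(z)$ be the integral
of a homogeneous function $z$ against this measure. By uniqueness this is additive in
$\omega$. Since $\tau\mapsto\tau\alpha$ permutes the extreme rays, uniqueness also gives
$(\omega\alpha)(z)=\omega(\alpha z)$. Every continuous functional is a difference
$\omega_1-\omega_2$ of positive ones, with norm $\omega_1(1)+\omega_2(1)$. So $\omega(z)$
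extends linearly in $\omega$, and $|\omega(z)|\le\|\omega\|\sup_\Delta|z|$.

As $G$ is dense, it suffices to show that $(y_i)$ is at distance at most $\epsilon$ from
the convex cone of all $(\sum_jc_{ij}(\alpha)u_j)_i$ with $0\le u_j\in\Aff(\Delta)$.
Otherwise the Hahn--Banach theorem gives functionals $\omega_i$ with
$\sum_i\|\omega_i\|=1$ and $\sum_i\omega_i(y_i)<-\epsilon$, such that each
$\rho_j=\sum_i\omega_ic_{ij}(\alpha)$ is positive. Then
\[
0\le\sum_j\rho_j(z_j)=\sum_i\omega_i\Big(\sum_jc_{ij}(\alpha)z_j\Big)
\le\sum_i\omega_i(y_i)+\epsilon<0,
\]
a contradiction.
\end{proof}

\section{The automorphism of a self-induction}\label{sec:nec}

Let $\varphi:X\to U$ be a self-induction of $(X,T)$. For $f\in C(X,\R)$ put
\[
Mf(x)=\sum_{0\le i<r_U(\varphi x)}f(T^i\varphi x).
\]
This is the substitution operator, in the sense of \cite{MRW}, of the substitution
attached to $\varphi$ in \cite{DOP}. It sums $f$ along the orbit from $\varphi x$ up to
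$\varphi Tx$, the latter excluded. Thus the sum of $Mf$ along an orbit segment is the sum
of $f$ along another segment, which is at least as long. The operator of $\varphi^n$ is
$M^n$, and
\begin{equation}\label{eq:cob}
M(h\circ T-h)=h\circ\varphi\circ T-h\circ\varphi .
\end{equation}

The map $\mu\mapsto\mu M$ is a bijection of the cone of finite invariant measures. Indeed,
it is $\varphi_*$ followed by the usual correspondence between $T_U$-invariant and
$T$-invariant measures \cite[Proposition 2]{DOP}. Moreover $M$ maps $C(X,\Z)$ onto itself,
since $f$ is the image of $f\circ\varphi^{-1}$ extended by zero. Hence
$\beta\hat f=\widehat{Mf}$ defines an order automorphism of $G(X,T)$, which we call the
\emph{automorphism of $\varphi$}.

\begin{proposition}\label{nec}
The automorphism of a self-induction is expanding and chain transitive.
\end{proposition}

\begin{proof}
We have $M1\ge1$ and $M1\ne1$. Invariant measures have full support, so $\beta1\gg1$.

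Let $\mu\in\Delta=\Delta(X,T)$. By Lemma \ref{chain} we must show that
$\mu\rightsquigarrow\tau_*$. The map $m\mapsto[mM]$ is a continuous extension of $b$ to all
probability measures on $X$. Given $\epsilon>0$, choose $\delta<\epsilon$ such that it sends
measures within $\delta$ of each other to measures within $\epsilon$.

Choose $L$ such that the uniform measure on any orbit segment of length at least $L$ is
within $\delta$ of $\Delta$. Let $\mathcal C$ be the convex cone generated by these measures
and $\Delta$. Then $\mathcal CM\subset\mathcal C$, and every probability measure in
$\mathcal C$ is within $\delta$ of $\Delta$.

By minimality, long orbit segments are uniformly close to being dense. So they carry
probability measures $m'$ close to $\mu$, and $L^{-1}\sum_{i<L}T^i_*m'$ is then close to $\mu$
too. Hence there is $L'$ such that every orbit segment of length $L'$ carries a probability
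measure $m\in\mathcal C$ within $\delta$ of $\mu$.

For any $N$, the integral of $\sum_{i<L'}(M^N1)\circ T^i$ against $\tau_*$ is $L'\lambda^N$. So
on some segment of length $L'$ we have $M^N1\le L'\lambda^N$, and the corresponding measure
satisfies $m(M^N1)\le L'\tau_*(M^N1)$. Take $N$ with $L'\le\delta^2(1+\delta)^N$ and apply Lemma
\ref{interp} to $V=M$, $\rho=m$ and $\rho'=\tau_*$. Each $\xi_n$ lies in $\mathcal C$, so
$[\xi_n]$ is within $\delta$ of some $\tau_n\in\Delta$. Then $\tau_0,\dots,\tau_N$ is a
$4\epsilon$-chain whose ends are within $4\epsilon$ of $\mu$ and $\tau_*$.
\end{proof}

\section{Systems of blocks}\label{sec:blocks}

In this section $(\Delta,G)$ is an admissible pair and $\beta$ is a chain transitive
automorphism with $\beta1\gg3$. Thus $\|\alpha\|<1/3$ and $\lambda>3$.

\subsection{Blocks, weights and refinements}

A \emph{block} is a finite rooted tree whose root is not a leaf, and in which every inner
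vertex has at least three children, ordered from left to right. We write $|v|$ for the depth of
a vertex. The leftmost and rightmost leaves are \emph{extreme}, and the other leaves are
\emph{free}. For a block $P$, let $\mathsf I_P$, $\mathsf L_P$ and $\mathsf E_P$ be the sums of
the operators $\alpha^{|v|}$ over the inner vertices, the leaves and the extreme leaves,
respectively.

\begin{definition}
A \emph{block system} $\B$ is a finite family of blocks $P$, possibly with repetitions, with
weights $0\ll y_P\in G$ and a distinguished member $S$ whose extreme leaves have depth one,
such that
\begin{itemize}
\item[(W1)] $\sum_P\mathsf I_Py_P=1$;
\item[(W2)] $\sum_P\mathsf L_Py_P=\sum_Py_P$;
\item[(W3)] $y_S\gg\sum_P\mathsf E_Py_P$.
\end{itemize}
\end{definition}

Block systems exist. Take three blocks of height one, with $3$, $4$ and $q$ leaves, the first
being $S$. For large $q$ we can choose $y_q\in G$ such that both $y_q$ and
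$y_4=\beta1-3-(q-3)y_q$ lie strictly between $0$ and $1/10$. Put $y_3=1-y_4-y_q$. Then (W1) and
(W2) hold, and $y_3\gg2/3\gg2\alpha1$.

The \emph{labels} of $\B$ are the pairs $a=(P,v)$ with $v$ an inner vertex of $P$. They form a
finite set $A$. We put $y_a=\alpha^{|v|}y_P$, and $y(g)=\sum_ag(a)y_a$ for $g\in\Z^A$. The label
of the root of $S$ is called $s$.

A \emph{legal tree} is an infinite ordered rooted tree, labelled by $A$, that obeys the
following rule. The children of a node labelled $(P,v)$ correspond in order to the children $v'$
of $v$. Such a child has label $(P,v')$ if $v'$ is inner, and label $s$ if $v'$ is an extreme
leaf. If $v'$ is a free leaf, the child is called \emph{free} and may be labelled by the root of
any block. The root of the tree may have any label. So a legal tree is made of copies of blocks
grafted on each other's leaves, the top copy being possibly incomplete.

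A block system $\B'$ \emph{refines} $\B$ if two conditions hold. First, each block $Q$ of $\B'$ is
given as a finite top part of a legal tree of $\B$, with its root and all its leaves labelled $s$.
Thus $Q$ is a union of complete copies of blocks of $\B$, and we let $c_{PQ}$ be the sum of
$\alpha^{|v|}$ over the roots $v$ of the copies of $P$. Second,
\begin{equation}\label{eq:ref}
y_P=\sum_Qc_{PQ}\,y_Q\qquad(P\in\B).
\end{equation}
We have $\mathsf I_Q=\sum_Pc_{PQ}\mathsf I_P$ and $1-\mathsf L_Q=\sum_Pc_{PQ}(1-\mathsf L_P)$, so
\eqref{eq:ref} implies (W1) and (W2) for $\B'$. Reading the $\B$-label of a vertex defines a map
$\pi:A'\to A$. It sends legal trees to legal trees, and $y_a=\sum_{\pi a'=a}y_{a'}$.

\subsection{The matrices of a block system}

Fix a block system $\B$. Let $D$ be the largest number of children of a vertex and $h$ the largest
height of a block. Put $f_S=y_S-\sum_P\mathsf E_Py_P$, and $f_P=y_P$ for $P\neq S$. All $f_P$ are
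$\gg0$, and $\sum_Pf_P=\sum_P(\mathsf L_P-\mathsf E_P)y_P$ by (W2). For a non-zero positive
functional $\tau$, define a probability vector and a row vector by
\[
q_\tau(P)=\frac{\tau(\beta f_P)}{\sum_{P'}\tau(\beta f_{P'})},\qquad
v(\tau)=(\tau(y_a))_{a\in A}.
\]
We write $|\cdot|$ for the $\ell^1$ norm, so that $|v(\tau)|=\tau(1)$.

Let $W_\tau(a,a')$ be the expected number of children labelled $a'$ of a node labelled $a$, when a
free child is made the root of $P$ with probability $q_\tau(P)$. For $0<\eta<1$, define
$W_\tau^\eta$ in the same way with $(1-\eta)q_\tau(S)$ in place of $q_\tau(S)$. A population
$v(\tau)$ has $\sum_P\tau(\beta f_P)$ free children, and $\tau(\beta(y_S-f_S))$ children that are
extreme leaves. Therefore
\begin{equation}\label{eq:v}
v(\tau)W_\tau=v(\tau\beta),\qquad
v(\tau)W^\eta_\tau=v(\tau\beta)-\eta\,\tau(\beta f_S)\,e_s,
\end{equation}
where $e_s$ is the basis vector of $s$.

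The matrix $W_\tau$ depends only on $[\tau]$, continuously, and its set of positive entries does not
depend on $\tau$. It is primitive, because there is a free leaf below each inner vertex and
$W_\tau(s,s)>0$.

\begin{lemma}\label{track}
Let $g\in\Z^A$ with $y(g)\gg0$. There are $\kappa,\epsilon_0>0$ and $m\geq1$ with the following
property. Let $\tau_0,\dots,\tau_m$ be an $\epsilon_0$-chain, and let $p_0,\dots,p_m$ be non-zero
non-negative vectors with $|p_{n+1}-p_nW_{\tau_n}|\le\epsilon_0|p_n|$. Then
$p_m\cdot g\ge2\kappa|p_m|$, and $p_m(a)\ge2\kappa|p_m|$ for every $a$.
\end{lemma}

\begin{proof}
Choose $\kappa$ such that all $v(\tau)$, $\tau\in\Delta$, satisfy these inequalities with $4\kappa$.
Products of a suitable fixed number of matrices $W_\tau$ have entries between two positive
constants, so they contract the Hilbert projective metric uniformly \cite{Birkhoff}. By
\eqref{eq:v}, the normalization of $p_0W_\tau W_{b\tau}\cdots W_{b^{m-1}\tau}$ is therefore close to
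$v(b^m\tau)$ for large $m$, uniformly in $p_0$ and $\tau$. Fix $m$ for which it satisfies the
inequalities with $3\kappa$. Uniform continuity then provides $\epsilon_0$.
\end{proof}

\subsection{Refinements that detect positivity}

The next proposition is the core of the paper. A new block will imitate the orbit of one state for a
long time, while a small proportion of its nodes become leaves. This makes \eqref{eq:ref}
approximately solvable. Chain transitivity is needed to end the block. We steer it to the slow state
and keep it there until it is negligible compared with the blocks grafted on its earlier leaves.

\begin{proposition}\label{refine}
Let $\B$ be a block system and let $g\in\Z^A$ with $y(g)\gg0$. There are a refinement $\B'$, with at
least two blocks, and an integer $n$ such that in every legal tree of $\B'$ the sum of $g\circ\pi$
over the nodes of depth $n$ is positive.
\end{proposition}

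\begin{proof}
Let $\kappa,\epsilon_0,m$ be given by Lemma \ref{track}.

\medskip
\noindent\textbf{Growing a tree.}
We grow labelled trees row by row from a root labelled $s$. A node is either \emph{alive}, and will
have children, or \emph{stopped}, and is a leaf. At depth $d$, let $p_d$ be the vector counting the
living nodes of each label, let $a_d=|p_d|$, and let $\ell_d$ be the number of stopped nodes.

A \emph{$(\tau,\eta)$-step} creates the children of the living nodes of the last row. Those that are
not free are labelled by the rule and are alive. For the $u$ free children we use systematic
sampling. Split $[0,1)$ into intervals of lengths $\eta q_\tau(S)$, $(1-\eta)q_\tau(S)$ and
$q_\tau(P)$, $P\ne S$, in a fixed order, and pick $\vartheta\in[0,1)$. If $(i-1+\vartheta)/u$ lies in
the first interval, the $i$-th free child is labelled $s$ and stopped. Otherwise it is alive, and is
labelled by the root of the block corresponding to the interval.

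The number of points in an interval differs from $u$ times its length by less than one, and equals it
on average over $\vartheta$. So the average of $p_{d+1}$ is $p_dW^\eta_\tau$. For $\eta\le1/3$ and
every $\vartheta$,
\begin{equation}\label{eq:step}
|p_{d+1}-p_dW_\tau^\eta|\le\#\B,\qquad a_{d+1}\ge2a_d,\qquad \ell_{d+1}\le\eta Da_d+1 .
\end{equation}
We also allow a \emph{special} first step. In it, the first and last children of the root, both
labelled $s$, are stopped, and the others are labelled legally and are alive. In all cases
$a_d\ge2^{d-1}$.

Fix $n_0>m$ with $2^{n_0-m-1}\epsilon_0\ge2\,\#\B$. Fix $\delta\in(0,1)$ so small that
$\delta'=\delta(1+13n_0D^{n_0})$ satisfies
\begin{equation}\label{eq:delta}
\kappa(1-\delta')>\delta'\max_a|g(a)| .
\end{equation}
Fix $\eta'\in(0,1/3]$ with $2D\eta'\le\min(\delta,\epsilon_0)$. By \eqref{eq:v} and the
Perron--Frobenius theorem, $W_{\tau_*}$ has spectral radius $\lambda$, and $W_{\tau_*}^{\eta'}$ has a
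smaller one. Choose $1<\lambda_2<\lambda_1<\lambda$ with $\lambda_2$ above the latter. Then choose
$\eta\in(0,\eta']$ with $(1-2\eta)\lambda>\lambda_1$. Finally, chain transitivity, compactness and
$b\tau_*=\tau_*$ give an integer $J$ such that every state is joined to $\tau_*$ by an
$\epsilon_0$-chain of length exactly $J$.

\medskip
\noindent\textbf{The new blocks.}
Let $L$ be an integer to be chosen. A \emph{block of order $N$} is obtained from some $\tau\in\Delta$
in four stages:
\begin{enumerate}
\item make the $(b^n\tau,\eta)$-steps for $0\le n<N$, the first one being possibly replaced by a
special step;
\item make $J$ steps with parameter $\eta'$ along an $\epsilon_0$-chain from $b^N\tau$ to $\tau_*$;
\item make $L$ times the $(\tau_*,\eta')$-step, reaching the depth $t=N+J+L$;
\item complete the copies of blocks of $\B$ that contain living nodes, and label all their remaining
leaves $s$ and stop them.
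\end{enumerate}
The result has height at most $t+h$. No node on its leftmost or rightmost branch is free. So its
extreme leaves have depth greater than $N$, unless the first step is special, in which case they have
depth one.

By \eqref{eq:step}, we have $|p_{d+1}-p_dW_{\tau_d}|\le\epsilon_0a_d$ for $n_0-m\le d<t$, where
$\tau_d$ is the state used at depth $d$. Lemma \ref{track} and \eqref{eq:step} give
\begin{equation}\label{eq:first}
\begin{aligned}
&p_d\cdot g\ge2\kappa a_d\quad\text{and}\quad p_d(a)\ge2\kappa a_d &&(n_0\le d\le t,\ a\in A),\\
&\ell_1\le2\quad\text{and}\quad \ell_d\le\tfrac12\delta a_d+1 &&(2\le d\le t).
\end{aligned}
\end{equation}

We claim that for every large $d_1$ there are $c,C>0$, independent of $L$, of $N>d_1$ and of the block,
such that
\begin{align}
\ell_d&\ge c\,a_d &&(d_1\le d\le N),\label{eq:leaves}\\
a_d&\ge c\,\lambda_1^d &&(0\le d\le N),\label{eq:lower}\\
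a_d+\ell_d&\le C\,a_N\lambda_2^L &&(d>t).\label{eq:upper}
\end{align}
For $n_0<d\le N$, row $d$ has at least $2\kappa a_{d-1}$ free nodes by \eqref{eq:first}. Hence
$\ell_d\ge2\kappa\eta\,a_{d-1}\min_\tau q_\tau(S)-1$, which gives \eqref{eq:leaves}.

For $d_1\le d<N$, all entries of $p_dW_{\tau_d}$ exceed $\#\B/\eta$, again by \eqref{eq:first}. So
$p_{d+1}\ge(1-2\eta)p_dW_{\tau_d}$ entrywise. As $p_{d_1}\ge2\kappa\,v(\tau_{d_1})$, \eqref{eq:v} yields
$a_d\ge2\kappa(1-2\eta)^{d-d_1}\tau_{d_1}(\beta^{d-d_1}1)$ for $d_1\le d\le N$. Now \eqref{eq:lower}
follows from \eqref{eq:slow}.

Stages (2) and (4) multiply the size of a row by at most $D^{J+h}$. Stage (3) applies $L$ times, with
bounded errors, a matrix whose $j$-th power has norm $O(\lambda_2^j)$. This gives \eqref{eq:upper}.

For a block $Q$ of order $N>d_1+h$ and for $P\in\B$, let $Q[P]$ be obtained by replacing a leaf of $Q$
at depth $d_1$ with a copy of $P$ whose leaves are labelled $s$. Such a leaf exists by
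\eqref{eq:leaves}, and the replacement is legal because the node is free. It adds a bounded number of
nodes, at depths between $d_1$ and $d_1+h$. We fix $d_1$ so large that $Q$ and all $Q[P]$ satisfy
\begin{equation}\label{eq:good}
p_d\cdot g\ge\kappa a_d\ \ (n_0\le d\le t),\qquad \ell_1\le2,\qquad
\ell_d\le\delta a_d+1\ \ (2\le d\le t).
\end{equation}
They also satisfy \eqref{eq:lower}, \eqref{eq:upper} and $\ell_N\ge ca_N$. We now fix $L$ with
$C\lambda_2^L\le\delta c^2\lambda_1^L$. Call \emph{good} all blocks $Q$ and $Q[P]$ with $Q$ of some order
$N>d_1+J+L+h$.

\medskip
\noindent\textbf{Any refinement made of good blocks detects $g$.}
Graft arbitrary good blocks on the leaves of a good block, and let $t<d\le t+h$. At least $ca_N$ of them
are rooted at depth $N$. Since $L\le d-N\le J+L+h$, each of these has at least $c\lambda_1^L$ inner nodes
at depth $d$, by \eqref{eq:lower}. So, by \eqref{eq:upper},
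\begin{equation}\label{eq:end}
a_d+\ell_d\le\delta\cdot\#\{\text{inner nodes at depth $d$ of the grafted blocks}\}\qquad(d>t).
\end{equation}

Consider a legal tree of a refinement made of good blocks, of heights at most $H$. Let $Z_n$ be the number
of its nodes at depth $n$, and $R_n$ the number of those that are roots of copies of good blocks. For
$n>H$, each node counted by $Z_n$ is inner in exactly one complete copy, and each node counted by $R_n$ is
a leaf of exactly one complete copy. Each copy is grafted on at most one other. Summing \eqref{eq:good}
and \eqref{eq:end} over the copies therefore gives
\[
R_n\le2\delta Z_n+2R_{n-1}+\sum_{j=2}^HR_{n-j}.
\]
Let $\rho_n\le1$ be the supremum of $R_n/Z_n$ over all legal trees, and let $\rho=\limsup\rho_n$. Since
$Z_n\ge3^jZ_{n-j}$, we get $\rho\le2\delta+(\frac23+\frac16)\rho$, that is, $\rho\le12\delta$.

Take $n$ large. At most $\sum_{j<n_0}D^jR_{n-j}\le13\delta n_0D^{n_0}Z_n$ nodes of row $n$ have depth less
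than $n_0$ in their copy. By \eqref{eq:end}, at most $\delta Z_n$ of them lie beyond the depth $t$ of their
copy. On the remaining nodes the mean of $g\circ\pi$ is at least $\kappa$, by \eqref{eq:good}. The total
sum is positive by \eqref{eq:delta}.

It remains to find weights on good blocks satisfying \eqref{eq:ref} and (W3).

\medskip
\noindent\textbf{Approximate weights.}
Put $\Pi_d(\tau)=W^\eta_\tau W^\eta_{\tau\beta}\cdots W^\eta_{\tau\beta^{d-1}}$. Iterating \eqref{eq:v},
\begin{equation}\label{eq:expand}
v(\tau)=\sum_{d<N}\eta\,\tau(\alpha^df_S)\,e_s\Pi_d(\tau\alpha^d)+v(\tau\alpha^N)\Pi_N(\tau\alpha^N).
\end{equation}
By primitivity there is $m_1$ such that any two labels are joined by a path of length $m_1$ using an edge
from a label with a free child to $s$. In a product of $m_1$ matrices $W$, this path carries a proportion
of the corresponding entry that is bounded below. Passing from $W$ to $W^\eta$ removes a proportion of its
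weight that is also bounded below. So for some $\gamma<1$, the matrix $\Pi_{m_1}(\tau)$ is entrywise at
most $\gamma$ times the corresponding product of matrices $W$. By \eqref{eq:v}, the last term of
\eqref{eq:expand} has norm at most $\epsilon_N\tau(1)$, where $\epsilon_N=\gamma^{\lfloor N/m_1\rfloor}$.

For large $N$, stage (1) without a special step has finitely many possible outcomes as $\tau$ and the
numbers $\vartheta$ vary. Complete each outcome in one way to a block of order $N$, using some $\tau$ that
produces it. Let $\mathcal Q_N$ be the resulting family. For $Q\in\mathcal Q_N$, let $z_Q(\tau)$ be
$\eta\,\tau(f_S)$ times the probability that stage (1), run from $[\tau]$ with independent uniform
$\vartheta$'s, has the outcome from which $Q$ was made. These functions are homogeneous, and
\[
\sum_Qz_Q=\eta f_S,\qquad \sum_Qz_Q(\tau)\,p_d^Q=\eta\,\tau(f_S)\,e_s\Pi_d(\tau)\quad(d\le N).
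\]

We compare $\sum_Q\sum_{d\ge0}z_Q(\tau\alpha^d)\,p^Q_d$ with $v(\tau)$, for $\tau\in\Delta$. The terms with
$d<N$ give the first sum in \eqref{eq:expand}. For $d=N+j$ with $0\le j\le J+L+h$, we have
$|p_d^Q|\le D^j|p_N^Q|$. Since $\eta f_S\le y_S$, the bound on the last term of \eqref{eq:expand}, applied to
$\tau\alpha^j$, shows that these terms have total norm at most $D^j\epsilon_N$. So the two vectors differ by
$O(\epsilon_N)$, uniformly in $\tau$. We read this on the root labels, and apply Lemma \ref{affine} to these
equations together with $\sum_Qz_Q=\eta f_S$, all multiplied by $1-\theta$. For any fixed $\theta\in(0,1/2)$,
this gives $z'_Q\in G^+$ such that, in norm as $N\to\infty$,
\begin{equation}\label{eq:approx}
\sum_{Q\in\mathcal Q_N}c_{PQ}z'_Q=(1-\theta)y_P+o(1),\qquad
\sum_{Q\in\mathcal Q_N}z_Q'=(1-\theta)\eta f_S+o(1).
\end{equation}

\medskip
\noindent\textbf{Exact weights.}
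Choose $\theta$ such that $2\theta\sum_P\beta^{d_1}y_P\ll\eta f_S/4$. Fix a good block $S'$ with a special first
step. Choose $w\in G$ close to a small positive constant, so that $w\gg2\alpha w\gg0$ and
$c_{PS'}w\ll\theta y_P/2$ for all $P$. None of these choices depends on $N$. For large $N$, \eqref{eq:approx}
shows that the elements
\[
r_P=y_P-c_{PS'}w-\sum_Qc_{PQ}z'_Q\in G
\]
satisfy $0\ll r_P\ll2\theta y_P$ and $\sum_P\beta^{d_1}r_P\ll\sum_Qz'_Q$. The Riesz property gives
$y_Q,y_{Q[P]}\in G^+$ with
\[
z'_Q=y_Q+\sum_Py_{Q[P]},\qquad \sum_Qy_{Q[P]}=\beta^{d_1}r_P .
\]
Let $\B'$ consist of the distinguished block $S'$, with weight $w$, and of those blocks $Q$ and $Q[P]$ whose
weight is not zero. The block $Q[P]$ has the same copies as $Q$, plus one copy of $P$ at depth $d_1$. So
\eqref{eq:ref} holds exactly.

Finally $\mathsf E_{S'}w=2\alpha w\ll w$. The other blocks have their extreme leaves at depth greater than $N$,
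and their weights add up to at most $1$ by (W1). They contribute at most $2\sum_{d>N}3^{-d}$ to the right-hand
side of (W3). So (W3) holds for large $N$.
\end{proof}

\section{Self-induced systems in an orbit equivalence class}\label{sec:main}

\begin{theorem}\label{realize}
Let $(\Delta,G)$ be an admissible pair, and let $\beta$ be a chain transitive automorphism with $\beta1\gg3$.
There are a minimal Cantor system $(X,T)$, a self-induction $\varphi$ of it, and a unital order isomorphism
$G(X,T)\to G$ carrying the automorphism of $\varphi$ to $\beta$.
\end{theorem}

\begin{proof}
\textbf{A sequence of refinements.}
Using Proposition \ref{refine} and a diagonal enumeration, we build block systems $\B_0,\B_1,\dots$, each
refining the previous one, with label sets $A_k$. We arrange that every $g\in\Z^{A_k}$ with $y(g)\gg0$ is
treated by the proposition at some later stage.

At each stage we may replace a non-distinguished block $Q$ by several copies whose weights add up to $y_Q$.
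This affects neither the axioms nor the conclusion of the proposition. By the Riesz property, any $u\in G^+$ is
a sum of elements $u_i\in G^+$ with $y_Q-u_i\in G^+$, and the decompositions $y_Q=u_i+(y_Q-u_i)$ have a common
refinement. So we may also arrange that the weights of all the $\B_k$ together generate $G$.

\medskip
\noindent\textbf{A substitution on a compact alphabet.}
Let $K=\varprojlim(A_k,\pi)$, and let $s_\infty\in K$ be the sequence of the labels $s$. The maps $y$ define a
surjective homomorphism $\nu:C(K,\Z)\to G$. It satisfies $\nu(1)=1$, and $\nu(g)\gg0$ whenever $0\le g\ne0$.

Let $x=(x^k)\in K$ and write $x^{k+1}=(Q,v)$. Let the $k$-th coordinate of $\sigma_i(x)$ be the $\B_k$-label of
the $i$-th child of $v$ in $Q$. These coordinates are compatible, because the roots and leaves of the blocks of
$\B_{k+1}$ all have $\B_k$-label $s$. We obtain a continuous substitution
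$\sigma(x)=\sigma_1(x)\cdots\sigma_{|\sigma(x)|}(x)$, with $|\sigma(x)|\ge3$. The tree obtained by iterating
$\sigma$ from a letter projects to a legal tree of each $\B_k$. Put $M_\sigma g(x)=\sum_ig(\sigma_ix)$. We have:
\begin{enumerate}
\item[(i)] $\nu(M_\sigma g)=\beta\nu(g)$;
\item[(ii)] if $\nu(g)\gg0$, then $M_\sigma^ng>0$ for all large $n$;
\item[(iii)] the first and last letters of $\sigma^n(x)$ tend to $s_\infty$, uniformly in $x$.
\end{enumerate}
For (i), let $g\in\Z^{A_k}$. Summing over the non-root vertices of the blocks $Q$ of $\B_{k+1}$ gives
\[
\alpha\nu(M_\sigma g)=\nu(g)+g(s)\sum_Q(\mathsf L_Q-1)y_Q,
\]
and the last sum is zero by (W2). Property (ii) holds by construction. Property (iii) holds because the leftmost
and rightmost branches of a legal tree are labelled $s$ from a bounded depth on. By (ii) and compactness, every
letter of $K$ occurs in some $\sigma(x)$.

\medskip
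\noindent\textbf{The system.}
Let $X$ be the compact zero-dimensional space of sequences $(x_n,i_n)_{n\ge0}$ with $x_n\in K$,
$1\le i_n\le|\sigma(x_{n+1})|$ and $x_n=\sigma_{i_n}(x_{n+1})$. By (iii), exactly one point has all its indices
equal to $1$, and exactly one has all its indices maximal. Let $T$ be the Vershik map. It sends the latter point
to the former. At any other point it increases the first non-maximal index $i_n$ by one, resets the earlier
indices to $1$, and recomputes $x_n,\dots,x_0$. It is a bijection, and (iii) gives its continuity at the maximal
point. So $T$ is a homeomorphism. The map
\[
\varphi\big((x_n,i_n)_n\big)=\big((\sigma_1x_0,1),(x_0,i_0),(x_1,i_1),\dots\big)
\]
is a homeomorphism onto the proper clopen set $U=\{i_0=1\}$, and $\varphi T=T_U\varphi$.

\medskip
\noindent\textbf{Minimality and the invariant.}
For large $n$, a function $f\in C(X,\Z)$ depends only on $x_n$ and $i_0,\dots,i_{n-1}$. Let $f_n(x)$ be its sum over
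all choices of these indices when $x_n=x$. Then $f_n\in C(K,\Z)$ and $f_{n+1}=M_\sigma f_n$. By (i),
$\mu(f)=\alpha^n\nu(f_n)$ does not depend on $n$. The homomorphism $\mu:C(X,\Z)\to G$ is onto, $\mu(1)=1$, and
$\mu(f)\gg0$ whenever $0\le f\ne0$.

Each orbit is a concatenation of segments, of bounded lengths at least $3^n$, along which the sums of $f$ are values
of $f_n$. These segments start at points with $i_0=\dots=i_{n-1}=1$. By (iii), it follows that $(f\circ T-f)_n=0$
for large $n$, so $\mu(f\circ T)=\mu(f)$. By (ii), it follows that if $\mu(f)\gg0$, then the long Birkhoff averages of
$f$ are uniformly bounded below by a positive constant. Applied to indicator functions, this shows that $T$ is
minimal. As $X$ is infinite, it is a Cantor set.

Let $m$ be an invariant probability measure. We have just seen that $\mu(f)\gg0$ implies $\int f\,dm>0$. If
$\mu(f)=0$, we apply this to $1+jf$ for all $j\in\Z$ and get $\int f\,dm=0$. So $m=\tau\circ\mu$ for a state
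$\tau\in\Delta$. Conversely, each $\tau\circ\mu$ is an invariant probability measure. Hence $\hat f\mapsto\mu(f)$ is
a unital order isomorphism from $G(X,T)$ onto $G$. Finally, the operator $M$ of $\varphi$ satisfies
$(Mf)_n=f_{n+1}$, so $\mu(Mf)=\beta\mu(f)$.
\end{proof}

\begin{theorem}\label{main}
A minimal Cantor system $(X,T)$ is orbit equivalent to a self-induced system if and only if $G(X,T)$ has an
expanding, chain transitive automorphism.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{gps} and Proposition \ref{nec}. Conversely, let $\beta$ be expanding and
chain transitive. For large $m$ we have $\beta^m1\gg3$, and $\beta^m$ is chain transitive by Lemma \ref{chain}.
Theorems \ref{realize} and \ref{gps} conclude the proof.
\end{proof}

\section{Consequences and examples}\label{sec:cons}

\subsection{Finitely many ergodic measures}

Theorem \ref{main} and Lemma \ref{findim} give the following.

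\begin{corollary}\label{cor:finite}
Let $(X,T)$ be a minimal Cantor system with exactly $d$ ergodic measures, so that $G(X,T)\subset\R^d$. It is orbit
equivalent to a self-induced system if and only if $\lambda G(X,T)=G(X,T)$ for some real number $\lambda>1$.
\end{corollary}

For instance, let $\lambda>1$ be any real number, algebraic or not. Every uniquely ergodic system with
$G=\Z[\lambda,\lambda^{-1}]$ is orbit equivalent to a self-induced one. A Sturmian subshift of angle $\theta$ has
$G=\Z+\theta\Z$, so it is orbit equivalent to a self-induced system exactly when $\theta$ is quadratic. For an
odometer, the condition says that $G\subset\mathbb Q$ is divisible by some prime. By \cite[Proposition 11]{DOP}, an
odometer that is orbit equivalent to a self-induced system is therefore self-induced.

Chain transitivity cannot be dropped. Take $G=\Z[1/2]\times\Z[1/3]\subset\R^2$, which has the expanding automorphism
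$\operatorname{diag}(2,3)$. By Theorem \ref{gps}, a system with this invariant is orbit equivalent to its induced
system on a clopen set of class $(1/2,1/3)$. Yet no $\lambda>1$ preserves $G$, so its orbit equivalence class contains
no self-induced system.

\subsection{Arbitrary simplices}

\begin{corollary}\label{cor:simplex}
Every metrizable Choquet simplex is affinely homeomorphic to the set of invariant probability measures of a
self-induced minimal Cantor system.
\end{corollary}

\begin{proof}
Let $G$ be a countable dense $\mathbb Q$-subspace of $\Aff(\Delta)$ containing $1$. Multiplication by $4$ induces the
identity on the connected space $\Delta$, so it is chain transitive. Apply Theorem \ref{realize}.
\end{proof}

In finite dimension, a power of a self-induction rescales all invariant measures by the same factor. In general this
fails in a strong way.

\begin{proposition}
There is a self-induction $\varphi:X\to U$ such that, for each $t\in[4,5]$, some ergodic measure $\mu_t$ satisfies
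$\varphi_*\mu_t=t\,\mu_t|_U$.
\end{proposition}

\begin{proof}
Let $R$ be the shift on $Z=[4,5]^\Z$, and let $\Delta$ be the simplex of all probability measures on $Z$, so that
$\Aff(\Delta)=C(Z,\R)$. Put $\beta g(z)=z_0\,g(Rz)$, and let $G$ be a countable dense subgroup containing $1$ with
$\beta G=G$. The Dirac mass at the constant sequence $4$ is a slow state $\tau_*$. The finitely supported measures
whose atoms satisfy $z_n=4$ for all large $n$ are dense, and their $b$-orbits converge to $\tau_*$. So $\beta$ is chain
transitive by Lemma \ref{chain}, and Theorem \ref{realize} applies. The Dirac mass at the constant sequence $t$ is an
extreme point of $\Delta$ and an eigenvector for $t$. It gives $\mu_t$.
\end{proof}

\section{Strong orbit equivalence}

The complete invariant of strong orbit equivalence is the ordered group with unit $K^0(X,T)$ \cite{GPS}. Our
construction does not prescribe its infinitesimals, and the next theorem shows that they cannot always be prescribed.
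The same conclusion for systems of finite topological rank follows from \cite[Corollary 16]{DOP}. The series used below
to straighten a cocycle is a standard device for substitutions; compare \cite{Kwapisz}.

\begin{theorem}\label{rank}
A self-induced minimal Cantor system whose dimension group $K^0(X,T)$ has finite rank is uniquely ergodic.
\end{theorem}

\begin{proof}
By \cite[Proposition 7]{DOP}, there is a self-induction $\varphi:X\to U$ with $U\cap TU=\emptyset$. Then
$M^n1\ge2^n$. The space $\Aff(\Delta)$ has finite dimension. By Proposition \ref{nec} and Lemma \ref{findim}, after
replacing $\varphi$ by a power, its automorphism is multiplication by some $\lambda>1$.

By \eqref{eq:cob}, $M$ acts on the finite-dimensional space $K^0(X,T)\otimes\R$. The map $f\mapsto\hat f$ from this
space to $\Aff(\Delta)$ is onto and carries $M$ to $\lambda$. So it is already onto on the generalized eigenspace of
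$\lambda$. Let $f$ be a column of locally constant functions representing a basis of that eigenspace. Then
$Mf=Bf+h\circ T-h$, where $h$ is a column of locally constant functions and the matrix $B-\lambda$ is nilpotent. The
series $k=\sum_{n\ge0}B^{-n-1}h\circ\varphi^n$ converges uniformly, and $Bk-k\circ\varphi=h$. By \eqref{eq:cob}, the
column $F=f+k\circ T-k$ satisfies $MF=BF$. Its entries span a space $\mathcal E\subset C(X,\R)$ on which $M-\lambda$ is
nilpotent, and which maps onto $\Aff(\Delta)$.

Let $u\in\mathcal E$ with $\hat u\gg0$. Long Birkhoff sums of $u$ are positive, so $M^nu>0$ for large $n$. Let $j$ be the
largest integer such that $u_j=(M-\lambda)^ju\neq0$. Then $u_j$ is the limit of $M^nu/\big(\binom nj\lambda^{n-j}\big)$,
so $u_j\ge0$. If $j\ge1$, then $\hat u_j=0$, which is impossible because invariant measures have full support. Hence
$Mu=\lambda u$ and $u>0$. Such functions span $\mathcal E$, so $M=\lambda$ on $\mathcal E$.

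Fix one such $u$, let $u'\in\mathcal E$, and put $c=\min(u'/u)$. The function $u'-cu$ is non-negative and vanishes at some
point $x$. Then $M^n(u'-cu)(x)=0$ for all $n$, so $u'-cu$ vanishes on arbitrarily long orbit segments. By minimality
$u'=cu$. Thus $\mathcal E$ has dimension one, and $\Delta$ is a single point.
\end{proof}

For example, the orbit equivalence class with $G=\Z[1/2]^2\subset\R^2$ contains self-induced systems, by Corollary
\ref{cor:finite}. By Theorem \ref{rank}, each of them has a group of infinitesimals of infinite rank. In particular, the
strong orbit equivalence class with $K^0=G$ contains none.

\end{document}
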